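\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\x}{\mathbf x}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[The Dirac complex and the Hartogs--Bochner extension]{The Dirac complex in all dimensions and the Hartogs--Bochner extension under first-order conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{30G35; 58J10; 35N05; 32L25; 13D02}
\keywords{monogenic functions of several vector variables; Dirac complex; unstable range; twistor space; Hartogs--Bochner extension}

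\begin{abstract}
Monogenic functions of $k$ vector variables in $\R^n$ solve an overdetermined system of $k$ Dirac equations. We construct the whole complex resolving this system for all $k$ and $n$, including odd dimensions and the unstable range. Its spaces are given by a combinatorial rule and its operators by one formula. The complex is elliptic and minimal, and it is exact on a class of pseudoconvex domains containing all convex ones. In particular, we find all compatibility conditions for the non-homogeneous equations: a new family, of order $\lceil n/2\rceil$, is needed exactly when $k>\lceil n/2\rceil$. We also strengthen the Hartogs--Bochner theorem of Shi and Wang, which assumes tangential equations of first and of second order. We show that the first-order equations alone imply extension, although locally they do not imply the second-order ones. This holds for $H^{1/2}$ data on $C^{1,1}$ boundaries.
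\end{abstract}
\maketitle

\section{Introduction}
The Cauchy--Riemann system on $\C^k$ and the Cauchy--Fueter system on $\mathbb H^k$ are the cases $n=2$ and $n=4$ of a system defined on $k$ copies of $\R^n$. Throughout the paper
$$k\ge2,\qquad n\ge3,\qquad m:=\lceil n/2\rceil,$$
and $\R^n$ is regarded as a subspace of $\R^{2m}$. Let $\Sp^\pm$ be the half-spin modules of ${\rm Spin}(2m)$, with highest weights $(\frac12,\dots,\frac12,\pm\frac12)$. For odd $n$, both restrict to the spinor module of ${\rm Spin}(n)$. The Dirac matrices $\gamma_j:\Sp^\pm\to\Sp^\mp$ satisfy $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$ and $\gamma_j^*=-\gamma_j$, and we put $\gamma(v)=\sum v_j\gamma_j$. For $\x=(\x_0,\dots,\x_{k-1})\in\R^{kn}$ let $\partial_{Aj}=\partial/\partial x_{Aj}$ and
$$\nabla_A=\sum_{j=1}^n\gamma_j\partial_{Aj},\qquad \Delta_{AB}=\nabla_A\nabla_B+\nabla_B\nabla_A=-2\sum_{j=1}^n\partial_{Aj}\partial_{Bj}.$$
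We write $\Gamma(\Omega,V)$ for the smooth $V$-valued functions on a domain $\Omega\subset\R^{kn}$. The \emph{several Dirac operators} are
$$\D_0:\Gamma(\Omega,\Sp^+)\to\Gamma(\Omega,\C^k\otimes\Sp^-),\qquad(\D_0f)_A=\nabla_Af,$$
and $f$ is \emph{monogenic} if $\D_0f=0$. The study of these functions rests on the equation
\begin{equation}\label{inh}
\D_0f=F.
\end{equation}
Its compatibility conditions, the relations among them, and so on, make up the \emph{Dirac complex}.

For $n=4$ this complex is known for all $k$; see Baston \cite{Ba}, the book \cite{CSSS} and Krump--Sou\v cek \cite{KS}. Three variables were treated in \cite{SSSL}. For even $n$ in the stable range $k\le n/2$, Sala\v c \cite{Sa1,Sa2} constructed the complex by the Penrose transform and proved that it is locally exact. For odd $n$, Franek \cite{Fr} found sequences of invariant operators. In commutative algebra, Sam and Weyman \cite[Section 4]{SaW} resolved the corresponding module in the stable range, for both parities of $n$. Krump \cite{Kr} studied the unstable case $k=4$, $n=6$. Shi and Wang \cite{SW} wrote down three operators for arbitrary $k$ and $n$ and proved that they form an elliptic short complex. They record the construction of the Dirac complex in the unstable range as an open problem.

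Our first result solves this problem. Let $\lambda$ be a partition with at most $k$ rows and at most $m$ columns, let $\lambda_1'\ge\dots\ge\lambda_m'\ge0$ be the lengths of its columns, and put
$$a_i=\lambda_i'-i+\tfrac12,\qquad i=1,\dots,m.$$
We call $\lambda$ \emph{nonsingular} if $a_i+a_l\ne0$ for all $i<l$. In that case let $b_1>\dots>b_m$ be the numbers $|a_i|$ in decreasing order, let $r$ be the number of positive $a_i$, and define
\begin{gather*}
\iota(\lambda)=\#\{i<l:\ a_i+a_l>0\},\qquad \deg\lambda=|\lambda|-\iota(\lambda),\\
\alpha(\lambda)=(b_1,\dots,b_{m-1},(-1)^rb_m)-\rho,\qquad\rho=(m-1,\dots,1,0).
\end{gather*}
Denote by $V_\lambda$ and $U_\alpha$ the irreducible modules of ${\rm GL}(k)$ and ${\rm Spin}(2m)$ with the indicated highest weights. The spaces of the complex are
\begin{equation}\label{spaces}
\V_j=\bigoplus_{\lambda\ {\rm nonsingular},\ \deg\lambda=j}\W_\lambda,\qquad\W_\lambda=V_\lambda\otimes U_{\alpha(\lambda)}.
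\end{equation}

\begin{prop}\label{pspaces}
{\rm(1)} $\V_0=\Sp^+$, $\V_1=\C^k\otimes\Sp^-$, and
$$\V_2=\big(V_{21}\otimes\Sp^-\big)\oplus\big(\Lambda^{m+1}\C^k\otimes U_{(\frac32,\dots,\frac32,-\frac32)}\big).$$
{\rm(2)} If $k\le m$, the nonsingular partitions are the self-conjugate ones, and each $U_{\alpha(\lambda)}$ is $\Sp^+$ or $\Sp^-$.\\
{\rm(3)} Let $s=\min(k,m)$ and $N=ks-\binom s2$. Then $\V_N\ne0$, and $\V_j=0$ unless $0\le j\le N$.
\end{prop}

For example, if $k=4$ and $n=5$ or $6$, the dimensions of $\V_0,\dots,\V_9$ are
$$4,\ 16,\ 100,\ 368,\ 672,\ 660,\ 560,\ 416,\ 144,\ 20.$$

Let $X$ be the variety of $m$-dimensional isotropic subspaces $R\subset\C^{2m}$ that annihilate a nonzero spinor of $\Sp^+$. We call $\Omega$ \emph{twistor pseudoconvex} if it has a smooth exhaustion function $\varphi$ such that
\begin{equation}\label{psc}
\sum_{A,B=0}^{k-1}\sum_{i,j=1}^n\partial_{Ai}\partial_{Bj}\varphi\cdot r_{Ai}\overline{r_{Bj}}>0
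\end{equation}
on $\Omega$, for all $R\in X$ and all $r_0,\dots,r_{k-1}\in R$ not all zero. Convex domains have this property (Lemma \ref{convex}).

\begin{thm}\label{main}
The constant coefficient operators $\D_j$ defined in \eqref{formula} form a complex
\begin{equation}\label{cx}
0\to\Gamma(\Omega,\V_0)\xrightarrow{\D_0}\Gamma(\Omega,\V_1)\xrightarrow{\D_1}\cdots\xrightarrow{\D_{N-1}}\Gamma(\Omega,\V_N)\to0
\end{equation}
that starts with the several Dirac operators. The component from $\W_\lambda$ to $\W_\mu$ vanishes unless $\lambda\subset\mu$, and is homogeneous of order $|\mu|-|\lambda|$. Moreover:
\begin{enumerate}
\item If $\Omega$ is twistor pseudoconvex, then \eqref{cx} is exact at $\V_j$ for every $j\ge1$.
\item The transposed symbols form the minimal graded free resolution of the module associated with $\D_0$.
\item The complex is elliptic: its symbol sequence is exact for all $\xi\in\R^{kn}\setminus\{0\}$.
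\item If $\Omega$ is convex, the complex of compactly supported sections is exact at $\V_j$ for every $j<N$.
\end{enumerate}
\end{thm}

For $n=4$, Maggesi, Pertici and Tomassini \cite[Section 1.5]{MPT} point out that solvability of \eqref{inh} in several variables was known only on convex domains. Part (1) goes beyond this class; see Remark \ref{nonconvex}.

The operator $\D_1$ has a simple form. For $r\in\C^{2m}$ put $\partial_A(r)=\sum_{j=1}^nr_j\partial_{Aj}$. Square brackets denote skewsymmetrization of indices.

\begin{thm}\label{compat}
Let $\Omega$ be twistor pseudoconvex and $F\in\Gamma(\Omega,\V_1)$. Then \eqref{inh} has a smooth solution if and only if
\begin{gather}
\nabla_A(\nabla_BF_C+\nabla_CF_B)=\Delta_{BC}F_A,\label{c1}\\
\partial_{[A_1}(r_1)\cdots\partial_{A_m}(r_m)\,\ell(F_{A_0]})=0\label{c2}
\end{gather}
for all values of the indices, and for all $\ell\in(\Sp^-)^*$ and $r_1,\dots,r_m\in\C^{2m}$ with $\ell\circ\gamma(r_i)=0$, $i=1,\dots,m$. If $n\ge2k-1$, then \eqref{c2} is vacuous. If $n<2k-1$, some polynomial $F$ satisfies \eqref{c1} but not \eqref{c2}.
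\end{thm}

Condition \eqref{c1} is the one used in \cite{SW}. So for $n<2k-1$ their short complex, though elliptic, is not locally exact. For $n=4$ the need for further conditions was known \cite{CSSS}.

We turn to boundary values. If $\phi$ is a defining function of $\partial\Omega$, normalized locally so that $\partial_{01}\phi=1$, the operators
$$Z_\mu=\nabla_\mu-\nabla_\mu\phi\,(\nabla_0\phi)^{-1}\nabla_0\quad(1\le\mu\le k-1),\qquad T=(\nabla_0\phi)^{-1}\nabla_0-\partial_{01}$$
are tangential. In \cite{SW} a function $f$ on $\partial\Omega$ is called \emph{tangentially monogenic} if
\begin{equation}\label{tang}
Z_\mu f=0\quad\text{and}\quad Z_\mu Tf=0,\qquad\mu=1,\dots,k-1.
\end{equation}
Theorem 1.2 of \cite{SW} extends every smooth tangentially monogenic function to $\Omega$, when $\Omega$ is bounded and smooth and $\R^{kn}\setminus\overline\Omega$ is connected. The second family in \eqref{tang} is not a local consequence of the first (Remark \ref{local}). Nevertheless, it can be dropped from the extension theorem. We write $\Z f=0$ for the first family; the operator $\Z$ is defined without coordinates in \eqref{defZ}.

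\begin{thm}\label{HB}
Let $\Omega\subset\R^{kn}$ be a bounded domain with $C^{1,1}$ boundary and with $\R^{kn}\setminus\overline\Omega$ connected. A function $f\in H^{1/2}(\partial\Omega,\Sp^+)$ is the trace of a monogenic function $u\in H^1(\Omega,\Sp^+)$ if and only if $\Z f=0$ in the sense of distributions. The function $u$ is unique. If $\partial\Omega$ and $f$ are smooth, then $u$ is smooth up to the boundary.
\end{thm}

For $C^2$ data no regularity of the boundary is needed (Proposition \ref{rough}). In the quaternionic case, solutions of the first-order equations are called CRF functions. The extension theorems of \cite{Pe,MPT} assume in addition a second-order condition, admissibility; see also \cite{Wa}. Theorem \ref{HB} shows that on such a boundary every smooth CRF function is admissible. To our knowledge this is new even in $\mathbb H^2$.

The construction of \eqref{cx} is a Penrose transform, in the tradition of \cite{Ba,BE,Sa1}. The cohomology computation is the one in \cite{SaW}, carried out with no bound on $k$. We work with the Dolbeault complex of the real twistor space, so that the Andreotti--Grauert theorem gives exactness in all ranges. Odd dimensions are reached by adding a torus factor. Theorem \ref{HB} is proved independently. It comes from the positivity of one second-order compatibility operator, followed by Ehrenpreis' argument \cite{Eh}, which is also used in \cite{SW}.

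Section 2 identifies the spaces $\V_j$, and Section 3 constructs the operators. Section 4 contains the estimate for the tangential operator $\Z$. The three theorems are proved in Section 5. The appendix proves the form of the homological perturbation lemma that we use.

\section{The vector spaces of the Dirac complex}
\subsection{Nonsingular partitions}
All partitions have at most $k$ rows and $m$ columns.

\begin{lem}\label{mono}
If $\lambda\subsetneq\mu$ are nonsingular, then $\deg\lambda<\deg\mu$.
\end{lem}
\begin{proof}
Extend the degree to all partitions by
$$\deg\lambda=|\lambda|-\#\{i<l:a_i+a_l>0\}-\tfrac12\#\{i<l:a_i+a_l=0\}.$$
Adding a box to column $i$ replaces $a_i$ by $a_i+1$. The degree increases by $1$, less $\frac12$ for each $l\ne i$ with $a_i+a_l\in\{-1,0\}$. Since the $a_l$ are distinct, each of the two values occurs at most once. So the degree does not decrease. If we start from a nonsingular partition, the value $0$ does not occur and the degree increases. Now pass from $\lambda$ to $\mu$ one box at a time.
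\end{proof}

\begin{proof}[Proof of Proposition \ref{pspaces}]
(1) For $\lambda=\emptyset$, $(1)$ and $(2,1)$, the sequence $(a_i)$ is
$$(-\tfrac12,-\tfrac32,-\tfrac52,\dots),\qquad(\tfrac12,-\tfrac32,-\tfrac52,\dots),\qquad(\tfrac32,-\tfrac12,-\tfrac52,\dots).$$
These partitions are nonsingular of degrees $0,1,2$, and $U_{\alpha(\lambda)}=\Sp^+,\Sp^-,\Sp^-$. By Lemma \ref{mono}, any other nonsingular partition of degree at most $2$ does not contain $(2,1)$, so it is a row or a column of length $p\ge2$. A row has $a_1+a_2=0$. A column has $a_1+a_p=0$ if $p\le m$. If $p>m$, the column is nonsingular of degree $p-m+1$. For $p=m+1$ we get $(b_i)=(m+\frac12,\dots,\frac32)$ and $r=1$, which gives the second summand of $\V_2$.

(2) Here $\lambda$ lies in an $m\times m$ square. By \cite[I.(1.7)]{Mac}, the numbers $a_i$ and $-(\lambda_i-i+\frac12)$, $1\le i\le m$, run once through the $2m$ half-integers in $(-m,m)$. The partition is nonsingular exactly when the complement of $\{a_i\}$ is $\{-a_i\}$, that is, when $\lambda=\lambda'$. In that case $(b_i)=(m-\frac12,\dots,\frac12)$.

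(3) By (2), every nonsingular partition lies in the rectangle with $k$ rows and $s$ columns. For this rectangle, $0<a_i<k$ when $i\le s$ and $a_i<-k$ when $i>s$. So it is nonsingular of degree $ks-\binom s2$. Apply Lemma \ref{mono}.
\end{proof}

\subsection{The spaces $\V_j$ as cohomology groups}
The variety $X$ is a compact homogeneous space of ${\rm Spin}(2m)$, of complex dimension $d=\binom m2$. Its base point $R_0$ is spanned by the vectors of weights $\varepsilon_1,\dots,\varepsilon_m$ in $\C^{2m}$. Let $\mathcal R$ be the tautological bundle. Let $\mathcal P\subset X\times\Sp^+$ be the line bundle whose fibre at $R$ consists of the spinors annihilated by $R$. Its fibre at $R_0$ has weight $(\frac12,\dots,\frac12)$. With $K_X$ the canonical bundle and $S_{\lambda'}$ the Schur functor, put $\mathcal L=K_X\otimes\mathcal P$ and
\begin{equation}\label{Ep}
\mathcal E^p=\Lambda^p(\C^k\otimes\mathcal R^*)\otimes\mathcal L=\bigoplus_{|\lambda|=p}V_\lambda\otimes S_{\lambda'}\mathcal R^*\otimes\mathcal L.
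\end{equation}
The second equality is Cauchy's formula.

We use Bott's theorem \cite{Bo} in the following form. Consider the irreducible homogeneous bundle on $X$ whose fibre at $R_0$ is dual to the $\mathfrak{gl}(R_0)$-module of highest weight $\beta$. If $\beta+\rho$ is orthogonal to a root, all its cohomology vanishes. Otherwise its only nonzero cohomology group is $U^*_{w(\beta+\rho)-\rho}$, where $w(\beta+\rho)$ is the dominant weight in the Weyl orbit of $\beta+\rho$. The degree of this group is the number of positive roots having negative product with $\beta+\rho$.

\begin{prop}\label{bott}
The group $H^q(X,S_{\lambda'}\mathcal R^*\otimes\mathcal L)$ is $U_{\alpha(\lambda)}$ if $\lambda$ is nonsingular and $q=d-\iota(\lambda)$, and is zero otherwise. Hence
\begin{equation}\label{Vcoh}
\V_j\cong\bigoplus_{p+q=j+d}H^q(X,\mathcal E^p).
\end{equation}
\end{prop}
\begin{proof}
By Serre duality the group is dual to $H^{d-q}(X,S_{\lambda'}\mathcal R\otimes\mathcal P^*)$. For this bundle
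$$\beta=(\tfrac12-\lambda_m',\dots,\tfrac12-\lambda_1'),\qquad\beta+\rho=(-a_m,\dots,-a_1).$$
The positive roots are $\varepsilon_i\pm\varepsilon_l$, $i<l$. The entries of $\beta+\rho$ decrease strictly, so its product with $\varepsilon_i-\varepsilon_l$ is positive. Its products with the remaining positive roots are the numbers $-(a_i+a_l)$. None of these is zero exactly when $\lambda$ is nonsingular, and then $\iota(\lambda)$ of them are negative. The Weyl group permutes the entries and changes an even number of signs, so $w(\beta+\rho)=(b_1,\dots,b_{m-1},(-1)^rb_m)$. Finally, $|\lambda|+d-\iota(\lambda)=\deg\lambda+d$.
\end{proof}

\section{The operators of the Dirac complex}
\subsection{The twistor space}
For even $n$ let $\widehat\Omega=\Omega$. For odd $n$ let $\widehat\Omega=\Omega\times(\R/\mathbb Z)^k$, with coordinates $x_{A,2m}$ on the torus. In both cases $\widehat\Omega$ is locally $(\R^{2m})^k$. Put
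$$M=\widehat\Omega\times X.$$

Let $z=(z_a)$ be local holomorphic coordinates on $X$, and let $r_1(z),\dots,r_m(z)$ be a holomorphic frame of $\mathcal R$. An isotropic subspace contains no nonzero real vector, and $R=R^\perp$ for $R\in X$. Hence the functions $z_a$ and
$$\zeta_{Ai}=\sum_{j=1}^{2m}x_{Aj}r_{ij}(z)$$
are local complex coordinates on $M$. They are annihilated by the vector fields
\begin{equation}\label{frame}
\frac{\partial}{\partial\bar z_a}\quad(\x\text{ fixed}),\qquad Y_{Ai}=\sum_{j=1}^{2m}r_{ij}(z)\partial_{Aj}.
\end{equation}
The span of these fields is independent of the choices and invariant under translations in $\x$. It is therefore the $(0,1)$ tangent bundle of a complex structure on $M$, of dimension $km+d$. The projection $M\to X$ is holomorphic, and we use it to pull back $\mathcal L$.

The fields \eqref{frame} commute, so the dual frame of $(0,1)$-forms is $\db$-closed. Let $\omega^A$ be the standard basis of $\C^k$. The forms dual to the $Y_{Ai}$ are identified with a holomorphic frame of $\C^k\otimes\mathcal R^*$. It follows that the Dolbeault complex of $\mathcal L$ on $M$ is the total complex of
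$$C^{p,q}=\Gamma\big(M,\Lambda^{0,q}T^*X\otimes\mathcal E^p\big),$$
with differential
\begin{equation}\label{delta}
\db_M=\db_X+\delta,\qquad\delta=\sum_{A=0}^{k-1}\sum_{j=1}^{2m}\epsilon_{Aj}\partial_{Aj}.
\end{equation}
Here $\epsilon_{Aj}$ is exterior multiplication by $\omega^A\otimes e_j^*|_{\mathcal R}$, and $e_j^*$ is the $j$-th coordinate function on $\C^{2m}$.

\subsection{The formula for $\D_j$}
Fix ${\rm Spin}(2m)$-invariant Hermitian metrics on $X$ and on the bundles $S_{\lambda'}\mathcal R^*\otimes\mathcal L$. Let $H$ be the harmonic projection for $\db_X$, let $\mathbf G$ be the Green operator, and put $h=\db_X^*\mathbf G$. These operators act as the identity on the factors $V_\lambda$ in \eqref{Ep}. They act on $C^{p,q}$ with $\x$ as a parameter and commute with the $\partial_{Aj}$. By Hodge theory,
\begin{equation}\label{hodge}
1-H=\db_Xh+h\db_X,\qquad h^2=hH=Hh=H\db_X=0.
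\end{equation}
By \eqref{Vcoh}, the image of $H$ in total degree $j+d$ is $\Gamma(\widehat\Omega,\V_j)$. On this space define
\begin{equation}\label{formula}
\D_j=\sum_{t\ge0}(-1)^tH\delta(h\delta)^t.
\end{equation}
The sum is finite, because $\delta$ raises $p$ and $h$ preserves it. The term with index $t$ is a homogeneous operator of order $t+1$, whose coefficients are the constant matrices $(-1)^tH\epsilon_{A_0j_0}h\epsilon_{A_1j_1}\cdots h\epsilon_{A_tj_t}$. For odd $n$, we define $\D_j$ on $\Omega$ by applying \eqref{formula} to functions independent of the $x_{A,2m}$.

\begin{thm}\label{penrose}
We have $\D_{j+1}\D_j=0$, and the $j$-th cohomology group of the complex $\Gamma(\widehat\Omega,\V_\bullet)$ is isomorphic to $H^{j+d}(M,\mathcal L)$.
\end{thm}
\begin{proof}
Apply Lemma \ref{hpl} to \eqref{delta} and \eqref{hodge}, and use Dolbeault's theorem.
\end{proof}

A homogeneous constant coefficient operator of order $t$ on $\R^{2mk}$, from $\W_\lambda$ to $\W_\mu$, is given by a linear map
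\begin{equation}\label{inv}
S^t(\C^k\otimes\C^{2m})\otimes\W_\lambda\to\W_\mu.
\end{equation}
We call an operator \emph{invariant} if these maps are ${\rm GL}(k)\times{\rm Spin}(2m)$-equivariant for all its homogeneous parts. By Pieri's rule, an equivariant map \eqref{inv} vanishes unless $\lambda\subseteq\mu$ and $t=|\mu|-|\lambda|$. The operators \eqref{formula} are invariant, since $H$, $h$ and $\delta$ are. So their components have the form stated in Theorem \ref{main}, and all have positive order.

The module $\C^{2m}\otimes\Sp^+$ contains $\Sp^-$ once. Hence \eqref{formula} for $j=0$ is a constant multiple $c\,(\nabla_A)_A$ of the several Dirac operators. We show in Section 5.1 that $c\ne0$, and we then rescale the identification of $\V_0$ with $\Sp^+$ to make $c=1$.

\begin{rem}
Formula \eqref{formula} is of the same type as the formula for the Bernstein--Gelfand--Gelfand operators in \cite{CD}. Evaluating it is a finite problem in linear algebra, since only finitely many ${\rm Spin}(2m)$-types of forms on $X$ occur in it. Proposition \ref{unique} below characterizes the operators without reference to $X$.
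\end{rem}

\section{The tangential Dirac operator of first order}
In this section $\D_0$ denotes the several Dirac operators. Sections 2 and 3 are not used.

\subsection{The formal adjoint and a nonnegative form}
For $\xi\in\R^{kn}$ define $\sigma(\xi):\Sp^+\to\V_1$ by $\sigma(\xi)s=(\gamma(\xi_A)s)_A$. Then $\sigma(\xi)^*\sigma(\xi)=|\xi|^2$. So for $\xi\ne0$,
$$\Pi(\xi)=1-|\xi|^{-2}\sigma(\xi)\sigma(\xi)^*$$
is the orthogonal projection of $\V_1$ with kernel ${\rm Im}\,\sigma(\xi)$. The formal adjoint of $\D_0$ is $\D_0^*F=\sum_A\nabla_AF_A$, and $\D_0^*\D_0=\Delta:=-\sum\partial_{Aj}^2$. In particular, monogenic functions are harmonic. Put
$$Q=\Delta-\D_0\D_0^*.$$
This operator is formally self-adjoint, its symbol is $|\xi|^2\Pi(\xi)$, and $Q\D_0=0$. The associated Hermitian form on $H^1(\R^{kn},\V_1)$ is
$$q(F,G)=\sum_{A,j}(\partial_{Aj}F,\partial_{Aj}G)_{L^2}-(\D_0^*F,\D_0^*G)_{L^2}.$$
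For a test function $\psi$ we have $q(F,\psi)=(F,Q\psi)_{L^2}$. By Plancherel's theorem,
\begin{equation}\label{pos}
0\le q(F,F)=\int|\xi|^2|\Pi(\xi)\widehat F(\xi)|^2\,d\xi\le\|F\|_{H^1}^2.
\end{equation}
Thus $q$ satisfies the Cauchy--Schwarz inequality, and $q(F,F)=0$ implies $QF=0$.

\subsection{The operator $\Z$}
For the rest of this section, $\Omega$ is bounded and has $C^{1,1}$ boundary. Its outer unit normal $\nu$ is Lipschitz. For the restriction $f$ of a smooth function $\tilde f$, put
\begin{equation}\label{defZ}
\Z f=\Pi(\nu)\,\D_0\tilde f\big|_{\partial\Omega}.
\end{equation}
Since $\Pi(\nu)\sigma(\nu)=0$, only tangential derivatives occur. The equation $\Z f=0$ says that $\nabla_A\tilde f=\nabla_A\phi\cdot s$ on $\partial\Omega$ for all $A$, with one spinor $s$ depending on the point. Eliminating $s$ gives the equations $Z_\mu f=0$.

Locally $\partial\Omega$ is a graph over a coordinate hyperplane, with coordinates $y=(y_l)$. There
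\begin{equation}\label{chart}
\Z=\sum_lc_l(y)\,\partial/\partial y_l,
\end{equation}
with Lipschitz matrices $c_l$. Bounded Lipschitz functions are multipliers of $H^{\pm1/2}$. So $\Z$ extends to a continuous operator $H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$. The next lemma is a version of Friedrichs' lemma.

\begin{lem}\label{fried}
Suppose that $f$ and $\Z f$ both belong to $H^{1/2}(\partial\Omega)$. Then there are restrictions $f_\varepsilon$ of smooth functions on $\R^{kn}$ such that $f_\varepsilon\to f$ and $\Z f_\varepsilon\to\Z f$ in $H^{1/2}(\partial\Omega)$.
\end{lem}
\begin{proof}
The hypothesis is preserved under multiplication by a smooth function. So we may assume that $f$ has compact support in a chart where \eqref{chart} holds. Extend the $c_l$ to bounded Lipschitz functions on $\R^{kn-1}$. Let $J_\varepsilon$ be convolution with a standard even mollifier $\theta_\varepsilon$. For a bounded Lipschitz matrix function $c$,
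$$[c,J_\varepsilon]g(y)=\int\big(c(y)-c(y')\big)\theta_\varepsilon(y-y')g(y')\,dy'.$$
The $L^1$ norms of $\theta_\varepsilon$ and of $|y|\,|{\rm grad}\,\theta_\varepsilon|$ do not depend on $\varepsilon$. Differentiating under the integral, we see that $[c,J_\varepsilon]:L^2\to H^1$ is bounded uniformly in $\varepsilon$. Its adjoint is $-[c^*,J_\varepsilon]$, so it is also uniformly bounded from $H^{-1}$ to $L^2$. By interpolation it is uniformly bounded from $H^{-1/2}$ to $H^{1/2}$.

For $g\in C_c^\infty$, both $cJ_\varepsilon g$ and $J_\varepsilon(cg)$ tend to $cg$ in $H^1$. By density, $[c,J_\varepsilon]g\to0$ in $H^{1/2}$ for every $g\in H^{-1/2}$. Therefore
$$\Z J_\varepsilon f=J_\varepsilon\Z f+\sum_l[c_l,J_\varepsilon]\frac{\partial f}{\partial y_l}\longrightarrow\Z f\quad\text{in }H^{1/2}.$$
Finally, $f_\varepsilon=J_\varepsilon f$ is a smooth compactly supported function of $y$. Multiplying it by a cut-off in the remaining coordinate gives a smooth extension.
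\end{proof}

\subsection{The basic estimate}
For $f\in H^{1/2}(\partial\Omega,\Sp^+)$ choose an extension $\tilde f\in H^1(\Omega)$. With $1_\Omega$ denoting extension by zero, put
$$W(f)=Q\big(1_\Omega\D_0\tilde f\big)\in H^{-2}(\R^{kn},\V_1).$$
If $v\in H_0^1(\Omega)$, then $1_\Omega\D_0v=\D_0(1_\Omega v)$, which $Q$ annihilates. So $W(f)$ does not depend on the extension, and it depends continuously on $f$. A priori $W(f)$ involves two tangential derivatives of $f$. The following estimate shows that it is controlled by $\Z f$ alone.

\begin{prop}\label{key}
There is a constant $C$, depending only on $\Omega$, such that
$$\|W(f)\|_{H^{-2}(\R^{kn})}\le C\|\Z f\|_{H^{1/2}(\partial\Omega)}$$
whenever $f$ and $\Z f$ belong to $H^{1/2}(\partial\Omega)$.
\end{prop}
\begin{proof}
By Lemma \ref{fried} we may assume that $f$ is the restriction of a smooth function $f_1$. On $\partial\Omega$ we have $\D_0f_1=\Z f+\sigma(\nu)s$, where $s=\sigma(\nu)^*\D_0f_1$ is Lipschitz. On a $C^{1,1}$ domain, the map $v\mapsto(v,\partial_\nu v)|_{\partial\Omega}$ sends $H^2(\Omega)$ onto $H^{3/2}\times H^{1/2}$ \cite[Theorem 1.5.1.2]{Gr}. Choose $v\in H^2(\Omega)$ with $v=0$ and $\partial_\nu v=s$ on $\partial\Omega$. Then $\tilde f=f_1-v$ is an $H^2$ extension of $f$, and $\D_0\tilde f$ has trace $\Z f$.

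Choose $G\in H^1(\R^{kn},\V_1)$ with trace $\Z f$ and $\|G\|_{H^1}\le C\|\Z f\|_{H^{1/2}}$. Then
$$F=1_\Omega(\D_0\tilde f-G)\in H_0^1(\Omega)\subset H^1(\R^{kn}).$$
In $\Omega$ we have $Q(F+G)=Q\D_0\tilde f=0$. Hence $q(F+G,\chi)=0$ for all $\chi\in C_c^\infty(\Omega)$. By density we may take $\chi=F$, which gives
$$q(F,F)=-q(G,F)\le q(G,G)^{1/2}q(F,F)^{1/2}.$$
So $q(F,F)\le\|G\|_{H^1}^2$ by \eqref{pos}. Since $1_\Omega\D_0\tilde f=F+1_\Omega G$, for every test function $\psi$ on $\R^{kn}$ we obtain
$$|(W(f),\psi)|\le|q(F,\psi)|+|(1_\Omega G,Q\psi)_{L^2}|\le C\|G\|_{H^1}\|\psi\|_{H^2}.\qedhere$$
\end{proof}

\section{Exactness, ellipticity and the non-homogeneous equations}
\subsection{Exactness on twistor pseudoconvex domains}
\begin{lem}\label{convex}
Every convex domain is twistor pseudoconvex.
\end{lem}
\begin{proof}
Exhaust $\Omega$ by compact convex polytopes $K_t\subset{\rm int}\,K_{t+1}$, and write $K_t=\bigcap_i\{\ell_{ti}\le0\}$ with finitely many affine functions $\ell_{ti}$. Let $\chi\ge0$ be a smooth convex function vanishing exactly on $(-\infty,0]$. Choose $c_t>0$ so that $\psi_t=c_t\sum_i\chi(\ell_{ti})\ge t$ outside $K_{t+1}$. Then $\varphi=|\x|^2+\sum_t\psi_t$ is a smooth exhaustion function with positive definite Hessian.

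The left side of \eqref{psc} is therefore positive unless $r_{Aj}=0$ for all $A$ and all $j\le n$. In that case each $r_A$ is a multiple of the last basis vector of $\C^{2m}$. Being isotropic, it is zero.
\end{proof}

We use the theorem of Andreotti and Grauert \cite{AG}: if a complex manifold of dimension $e$ has a smooth exhaustion function whose Levi form has at least $e-d$ positive eigenvalues at each point, then every coherent sheaf on it has zero cohomology in all degrees greater than $d$.

\begin{prop}\label{exact}
If $\Omega$ is twistor pseudoconvex, then \eqref{cx} is exact at $\V_j$ for $j\ge1$.
\end{prop}
\begin{proof}
The torus and $X$ are compact, so $\varphi$ is an exhaustion function of $M$. The fibre $\widehat\Omega\times\{R\}$ is a complex submanifold of dimension $km$. Its complex structure is constant, with $(0,1)$ tangent space $R^k$. The Levi form of $\varphi$ along this fibre is thus \eqref{psc}, which is positive definite. Hence $H^{j+d}(M,\mathcal L)=0$ for $j\ge1$. By Theorem \ref{penrose}, the complex $\Gamma(\widehat\Omega,\V_\bullet)$ is exact in these degrees. This finishes the proof for even $n$.

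For odd $n$, let $F\in\Gamma(\Omega,\V_j)$ satisfy $\D_jF=0$. Regard $F$ as a function on $\widehat\Omega$ and solve $\D_{j-1}u=F$ there. The coefficients are constant, so the average of $u$ over the torus is a solution on $\Omega$.
\end{proof}

The operator $\D_1$ annihilates constants. By Proposition \ref{exact} for $\Omega=\R^{kn}$, the nonzero constant sections of $\V_1$ lie in the image of the operator \eqref{formula} with $j=0$. So the constant $c$ of Section 3.2 is not zero.

\begin{rem}\label{nonconvex}
For even $n$ there are non-convex twistor pseudoconvex domains. Let $\psi=|\x|^2-\frac32x_{01}^2$. The real and imaginary parts of an isotropic vector $r_0$ are orthogonal and have equal length, so $|r_{01}|^2\le\frac12|r_0|^2$. Hence $\psi$ satisfies \eqref{psc}. The non-convex domain $\{\psi<1\}$ then has the exhaustion function $|\x|^2-\log(1-\psi)$, which also satisfies \eqref{psc}.
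\end{rem}

\subsection{The minimal resolution and ellipticity}
Let $\mathcal A$ be the polynomial ring in the $kn$ variables $\xi_{Aj}$, which stand for the $\partial_{Aj}$. Put $\mathcal F_j=\mathcal A\otimes\V_j^*$, with $\W_\lambda^*$ placed in degree $|\lambda|$. The transposed symbols of the $\D_j$ give a graded complex
\begin{equation}\label{res}
0\to\mathcal F_N\to\dots\to\mathcal F_1\to\mathcal F_0\to\mathcal M\to0,
\end{equation}
where $\mathcal M$ is the cokernel of $\mathcal F_1\to\mathcal F_0$. This is the module associated with $\D_0$.

\begin{proof}[Proof of Theorem \ref{main}]
The first assertions were proved in Sections 3.2 and 5.1, and (1) is Proposition \ref{exact}.

(2) Give weight $t+|\lambda|$ to a $\W_\lambda$-valued homogeneous polynomial of degree $t$. The operators $\D_j$ preserve weights. Let $F$ be a polynomial section of $\V_j$ of weight $w$, with $j\ge1$ and $\D_jF=0$. By (1), $F=\D_{j-1}u$ for some smooth $u$ on $\R^{kn}$. The part of weight $w$ of the Taylor series of $u$ at $0$ is a polynomial solution. So the complex of polynomial sections is exact in positive degrees.

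Under the pairing $(p\otimes v^*,F)\mapsto v^*(p(\partial)F(0))$, the graded dual of this complex is $\mathcal F_\bullet$. Hence \eqref{res} is exact. It is minimal because all entries of its matrices have positive degree.

(3) Since $\Delta_{AB}f=\nabla_A(\D_0f)_B+\nabla_B(\D_0f)_A$, the quadrics $\sum_j\xi_{Aj}\xi_{Bj}$ annihilate $\mathcal M$. Let $\Sigma\subset\C^{kn}$ be their common zero set. At a point outside $\Sigma$, the localization of $\mathcal F_\bullet$ is a finite exact sequence of free modules, so it splits. It therefore remains exact when evaluated at that point, and so does its transpose. The points $\mathbf i\xi$ with $\xi\in\R^{kn}\setminus\{0\}$ lie outside $\Sigma$. This proves (3); the symbols are those of Douglis and Nirenberg for the weights $|\lambda|$.

(4) The set $\Sigma$ consists of the $k$-tuples that span an isotropic subspace of $\C^n$. Isotropic subspaces of dimension $t$ form a variety of dimension $t(n-t)-\binom{t+1}2$. So the tuples spanning such a subspace have codimension
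$$(k-t)(n-t)+\binom{t+1}2,\qquad0\le t\le\min(k,\lfloor n/2\rfloor).$$
When $t$ is replaced by $t+1$ within this range, the codimension changes by $3t+2-k-n<0$. The least value is thus $\binom{k+1}2$ if $k\le\lfloor n/2\rfloor$, and $km-\binom m2$ otherwise, for both parities of $n$. In each case it equals $N$.

It follows that ${\rm Ext}^j_{\mathcal A}(\mathcal M,\mathcal A)=0$ for $j<N$. That is, the complex of symbols $\mathcal A\otimes\V_\bullet$ is exact in degrees less than $N$. For convex $\Omega$, the $\mathcal A$-module $C_c^\infty(\Omega)$ is flat, by a theorem of Malgrange \cite{Mal}. Tensoring with it gives (4).
\end{proof}

\subsection{The compatibility conditions}
\begin{prop}\label{unique}
Let $n=2m$ and $j\ge1$, and let $\mu$ be nonsingular of degree $j+1$. Every invariant constant coefficient operator $P$ from $\V_j$ to $\W_\mu$ with $P\D_{j-1}=0$ is a scalar multiple of the $\W_\mu$-component of $\D_j$.
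\end{prop}
\begin{proof}
Since \eqref{res} is exact, $P=S\D_j$ for a constant coefficient operator $S$ from $\V_{j+1}$ to $\W_\mu$. Averaging over ${\rm U}(k)\times{\rm Spin}(2m)$, we may take $S$ invariant. Its component on $\W_\lambda\subset\V_{j+1}$ vanishes unless $\lambda\subseteq\mu$. As $\deg\lambda=\deg\mu$, Lemma \ref{mono} then forces $\lambda=\mu$. That component has order zero, so it is a scalar by Schur's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compat}]
We first identify the two components of $\D_1$ for $n=2m$. Let $(P'F)_{ABC}$ be the difference of the two sides of \eqref{c1}. It is symmetric in $B,C$, and its symmetrization in $A,B,C$ vanishes. So $P'$ takes values in $V_{21}\otimes\Sp^-$. It is invariant and nonzero. Also $P'\D_0=0$, because $\Delta_{BC}$ is scalar.

Next let $k>m$, and consider \eqref{c2}. Its left side is linear in
\begin{equation}\label{tensor}
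r_1\wedge\dots\wedge r_m\otimes\ell\in\Lambda^m\C^{2m}\otimes(\Sp^-)^*.
\end{equation}
We claim that it vanishes for $F=\D_0f$. We may assume that $\ell\ne0$ and that the $r_i$ are independent. From $\ell\gamma(r_i)=0$ and the Clifford relations, the $r_i$ span an isotropic subspace $R$, and so $R=R^\perp$. The linear map $v\mapsto\ell\gamma(v)$ vanishes on $R$. Hence $\ell\gamma(v)=\sum_i(v,r_i)\ell_i$ for some $\ell_i\in(\Sp^+)^*$, where $(\cdot,\cdot)$ is the complex bilinear form. Thus
$$\ell(\nabla_Af)=\sum_{i=1}^m\partial_A(r_i)\,\ell_i(f).$$
After substitution in \eqref{c2}, each term contains some $r_i$ twice and vanishes under skewsymmetrization. This proves the claim.

Now let $\ell$ be a lowest weight vector of $(\Sp^-)^*$, and let $r_1,\dots,r_m$ be vectors of weights $-\varepsilon_1,\dots,-\varepsilon_{m-1},\varepsilon_m$. Then $\ell\gamma(r_i)=0$, by comparison of weights. The tensor \eqref{tensor} is a product of lowest weight vectors and has weight $-\alpha$, where $\alpha=(\frac32,\dots,\frac32,-\frac32)$. So its orbit spans a copy of $U_\alpha^*$, and every point of the orbit is a tensor allowed in \eqref{c2}. Restricting the left side of \eqref{c2} to this copy gives a nonzero invariant operator $P''$ from $\V_1$ to $\Lambda^{m+1}\C^k\otimes U_\alpha$. We have $P''\D_0=0$, and \eqref{c2} implies $P''F=0$.

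By Propositions \ref{pspaces} and \ref{unique}, the components of $\D_1$ are nonzero multiples of $P'$ and $P''$, the latter being absent if $k\le m$. For odd $n$ the same identities hold, since all these operators are obtained by restriction to functions independent of the $x_{A,2m}$.

So \eqref{c1} and \eqref{c2} are necessary, and they imply $\D_1F=0$. By Proposition \ref{exact} they are sufficient. The inequality $n\ge2k-1$ means $k\le m$, and then skewsymmetrization over $m+1$ indices gives zero. If $k>m$, take a nonzero constant section $w$ of the second summand of $\V_2$. Then $\D_2w=0$, so $w=\D_1F$ for a polynomial $F$, by the proof of Theorem \ref{main}(2). This $F$ satisfies $P'F=0$ and $P''F\ne0$.
\end{proof}

\subsection{The Hartogs--Bochner extension}
The next lemma is Ehrenpreis' argument \cite{Eh}; compare \cite[Theorem 5.1]{SW}.

\begin{lem}\label{compact}
Let $F\in L^2(\R^{kn},\V_1)$ have compact support and satisfy $QF=0$. Then there is $U\in H^1_{\rm loc}(\R^{kn},\Sp^+)$ with $\D_0U=F$ that vanishes on the unbounded component of $\R^{kn}\setminus{\rm supp}\,F$. If $F$ is bounded, $U$ is continuous.
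\end{lem}
\begin{proof}
Let $E$ be the Newtonian fundamental solution of $\Delta$, and put $U=\D_0^*(E*F)$. Then $U\in H^1_{\rm loc}$, and $U$ is continuous if $F$ is bounded. Moreover
$$\D_0U=(\Delta-Q)(E*F)=F.$$
Outside ${\rm supp}\,F$, the function $U$ is monogenic, hence real analytic, and it tends to zero at infinity. Fix all variables except $\x_1$, with $|\x_0|$ large. Then $U$ is annihilated by $\nabla_1^2$ on the whole of $\R^n$. So it is harmonic in $\x_1$ and vanishes by Liouville's theorem. Analytic continuation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HB}]
Suppose that $\Z f=0$. Choose an extension $\tilde f\in H^1(\Omega)$ and put $F=1_\Omega\D_0\tilde f$. By Proposition \ref{key}, $QF=W(f)=0$. The function $U$ of Lemma \ref{compact} vanishes on the connected set $\R^{kn}\setminus\overline\Omega$, so its trace on $\partial\Omega$ is zero. Then $u=\tilde f-U$ belongs to $H^1(\Omega)$, is monogenic, and has trace $f$. Since $u$ is harmonic, it solves the Dirichlet problem with data $f$. This gives uniqueness, and smoothness up to the boundary when $\partial\Omega$ and $f$ are smooth.

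Conversely, let $u\in H^1(\Omega)$ be monogenic with trace $f$. In a graph chart, let $e$ be the transversal coordinate vector pointing into $\Omega$. For small $t>0$, the function $u(\cdot+te)$ is smooth and monogenic near the boundary patch, so $\Z$ annihilates its trace. As $t\to0$, these traces converge to $f$ locally in $H^{1/2}$. Hence $\Z f=0$.
\end{proof}

\begin{cor}\label{redundant}
Let $\Omega$ be as in Theorem \ref{HB}, with smooth boundary. A smooth function $f$ on $\partial\Omega$ with $\Z f=0$ satisfies all the equations \eqref{tang}.
\end{cor}
\begin{proof}
Let $u$ be the monogenic extension of $f$. Then $Tf=-\partial_{01}u$ on $\partial\Omega$, and $\partial_{01}u$ is monogenic.
\end{proof}

\begin{rem}\label{local}
Corollary \ref{redundant} is a global statement. On the hyperplane $\{x_{01}=0\}$ we have $Z_\mu=\nabla_\mu$ and $T=-\gamma_1\sum_{j\ge2}\gamma_j\partial_{0j}$. For a constant spinor $s\ne0$, the function
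$$f=x_{02}\,(x_{13}\,s+x_{11}\,\gamma_1\gamma_3s)$$
satisfies $Z_\mu f=0$ for all $\mu$, while $Z_1Tf=-2\gamma_1\gamma_2\gamma_3s\ne0$. A similar example in $\mathbb H^2$ is given in \cite[Section 2.1]{MPT}.
\end{rem}

On a smooth boundary, $\Z f=0$ means that some extension of $f$ satisfies $\D_0f=0$ at the points of $\partial\Omega$. In this form the hypothesis makes sense on any boundary, and it is still sufficient.

\begin{prop}\label{rough}
Let $\Omega$ be a bounded open set such that $\R^{kn}\setminus\overline\Omega$ is connected and has boundary $\partial\Omega$. If $f\in C^2(\R^{kn},\Sp^+)$ and $\D_0f=0$ on $\partial\Omega$, then there is $u\in C(\overline\Omega,\Sp^+)$, monogenic in $\Omega$, with $u=f$ on $\partial\Omega$.
\end{prop}
\begin{proof}
The function $F=1_\Omega\D_0f$ is Lipschitz and vanishes outside $\Omega$, so $F\in H_0^1(\Omega)$. We have $q(F,\chi)=0$ for $\chi\in C_c^\infty(\Omega)$. By density $q(F,F)=0$, and so $QF=0$ on $\R^{kn}$ by \eqref{pos}. The function $U$ of Lemma \ref{compact} is continuous and vanishes outside $\overline\Omega$, hence also on $\partial\Omega$. Take $u=f-U$.
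\end{proof}

\begin{rem}
Two questions are not settled here. We do not know whether $\Z f=0$ implies extension for data less regular than $H^{1/2}$, for instance for continuous data. Also, twistor pseudoconvexity is only shown to be sufficient for the exactness of \eqref{cx}; we do not characterize the domains on which it is exact.
\end{rem}

\appendix
\section{The perturbation lemma}
The following lemma is standard; see \cite{Cr}. We include a proof in the form needed above.

\begin{lem}\label{hpl}
Let $C$ be a graded vector space with differentials $\db$ and $D=\db+\delta$ of degree one. Let $H$ be a projection of degree zero and $h$ a map of degree $-1$ such that
$$1-H=\db h+h\db,\qquad h^2=hH=Hh=H\db=0.$$
Suppose that $h\delta$ is nilpotent. Then $H\delta(1+h\delta)^{-1}$ is a differential on $HC$, and its cohomology is isomorphic to that of $(C,D)$.
\end{lem}
\begin{proof}
If $hu=0$, then
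\begin{equation}\label{hD}
hDu=(1+h\delta)u-Hu.
\end{equation}
Put $B=hC$. On $B$ we get $hD=1+h\delta$, which maps $B$ bijectively onto itself. In particular $D$ is injective on $B$.

Let $C'=\ker h\cap\ker hD$; this is a subcomplex of $(C,D)$. For $u\in C$ there is a unique $b_1\in B$ with $h(u-Db_1)=0$. There is then a unique $b_2\in B$ with $hD(u-Db_1-b_2)=0$. Since $hb_2=0$, this shows that $C=C'\oplus B\oplus DB$. The subcomplex $B\oplus DB$ is acyclic, so $C'$ has the same cohomology as $C$.

By \eqref{hD}, every $u\in C'$ equals $(1+h\delta)^{-1}Hu$. Conversely, let $v\in HC$ and $u=(1+h\delta)^{-1}v$. Then $u-v\in B$, so $hu=0$ and $Hu=v$, and \eqref{hD} gives $u\in C'$. Thus $H:C'\to HC$ is bijective, with inverse $(1+h\delta)^{-1}$. Since $HD=H\delta$, it carries $D$ to $H\delta(1+h\delta)^{-1}$.
\end{proof}

\end{document}
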